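\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\latest}{\mathsf{latest}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Msg}{\mathit{Msg}}
\newcommand{\open}{\textsf{open}}
\newcommand{\close}{\textsf{close}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Agossip}{\mathcal{A}_{\mathsf{gossip}}}
\newcommand{\Oh}{\mathcal{O}}

\title{Gossiping with Packets and Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollig, Fortin, and Gastin proved that finite-state processes communicating over unbounded FIFO channels can non-deterministically keep track of their latest information on one another. We give a short and self-contained proof of this theorem. Each process sends its news in packets that ride on existing messages, and two alternating flags per channel certify that the packets miss nothing. The proof needs no comparison of path expressions, no fixed points, and no colorings. It also lowers the number of states from doubly to singly exponential in the number of processes.
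\end{abstract}

\section{Introduction}

What a process knows about a distributed execution is determined by its \emph{causal past} \cite{Lamport78}. It may hear of another process along many chains of messages, and the chain that arrives last need not carry the most recent information. This leads to the \emph{gossip problem}:
\begin{center}
\parbox{0.75\textwidth}{\itshape At each of its events, a process has to report, for every process $p$, the label of the last event of $p$ in its causal past.}
\end{center}
A protocol may attach data to the messages of the underlying system, but it may not add messages. Vector clocks \cite{Fidge88,Mattern89} solve the problem with unbounded counters. Deterministic finite-state solutions exist for synchronous communication \cite{MS97} and for bounded channels \cite{MKS03}.

For unbounded FIFO channels, Bollig, Fortin, and Gastin \cite{BFG-gossip} showed that no deterministic communicating finite-state machine (CFM) solves the problem. Their main theorem is that a non-deterministic one does, with $|\Sigma|^{2^{\Oh(n\log n)}}$ states for $n$ processes and labels from $\Sigma$. Their proof compares all pairs from an exponential family of path expressions. It characterizes the events at which a comparison changes its outcome as fixed points of monotone maps, and it detects these fixed points with a four-coloring that is transported both forwards and backwards through the execution. The same authors later translated all of first-order logic into CFMs \cite{BFG-concur,BFG-jcss}. This gives another gossip CFM, but it passes through star-free propositional dynamic logic and again relies on a coloring argument.

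We prove the theorem without comparing paths. A process $p$ guesses which of its events will be news to a process $q$, and sends a \emph{packet} to $q$ from each of them. Every packet announces the route of the next one, which forces them to arrive in order. It remains to make sure that $p$ has left nothing out, that is, that no message comes from a sender who has heard more recent news than the receiver. For this, $p$ groups its packets for the sender into \emph{windows}, and the receiver checks that it learns of the end of each window no later than it hears, through the sender, of its beginning. The resulting CFM has $(|\Sigma|+1)^{n^2}\cdot 2^{\Oh(n^3\log n)}$ states. We are not aware of an earlier singly exponential bound.

Some ingredients are borrowed. The quantity that we track is one entry of a vector clock. The restriction to paths that visit each process at most once is from \cite{BFG-gossip}. Letting a receiver know on which of several FIFO links the next packet will come is familiar from link striping \cite{HVP99}. Marked intervals of a process are used, in a different construction, to detect parallel events in \cite{BFG-stacs}. Our proof does not invoke any result of these papers.

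\paragraph{Outline.}
Section~\ref{sec:prel} recalls the model. Section~\ref{sec:gossip} states the problem and reduces it to a monotonicity condition. Packets are the subject of Section~\ref{sec:packets}. Section~\ref{sec:cfm} adds the windows and proves the theorem, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prel}

We work in the model of \cite{BFG-gossip}. Fix nonempty finite sets $P$ of \emph{processes} and $\Sigma$ of \emph{labels}, and let $n=|P|$. A \emph{channel} is a pair $(r,q)$ of distinct processes.

\paragraph{Communicating Finite-State Machines.}
A \emph{CFM} over $P$ and $\Sigma$ has a finite set $\Msg$ of messages and, for each process $p$, a transition system with a finite set $S_p$ of states and an initial state. Each transition of $p$ has a label in $\Sigma$. It is either local, or sends some $m\in\Msg$ to another process, or receives some $m\in\Msg$ from another process. Finally, there is a set $\Acc\subseteq\prod_{p\in P}S_p$ of accepting tuples. We count states per process.

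\paragraph{Message Sequence Charts.}
An \emph{MSC} $M=(E,\to,\lhd,\loc,\lambda)$ has a nonempty finite set $E$ of \emph{events}, with maps $\loc\colon E\to P$ and $\lambda\colon E\to\Sigma$. The events in $E_p=\loc^{-1}(p)$ are totally ordered, and $\to$ links each of them to its successor in $E_p$. A pair $s\lhd f$ is a \emph{message} on the channel $(\loc(s),\loc(f))$, sent at $s$ and received at $f$. No event belongs to two messages, and the messages on a channel are received in the order in which they are sent (FIFO). The graph $(E,{\to}\cup{\lhd})$ is acyclic, and $\le$ denotes its reachability order. We add elements $\bot$ and $\top$ below and above all events, and set $\max\emptyset=\bot$ and $\lambda(\bot)=\bot\notin\Sigma$. When we say that something has happened \emph{by} an event $e$, we mean at $e$ or earlier on the process of $e$.

\paragraph{Runs and the Language of a CFM.}
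A \emph{run} on $M$ assigns to each event an equally labeled transition of its process. On each process, these transitions must form a path from the initial state. For each message $s\lhd f$, the transition at $s$ must send some $m$ to $\loc(f)$, and the one at $f$ must receive the same $m$ from $\loc(s)$. All other events take local transitions. The run is \emph{accepting} if the states reached at the end form a tuple in $\Acc$. The \emph{language} of the CFM consists of the MSCs that have an accepting run.

In the CFMs below, every tuple is accepting. We describe them by rules, and a step that would break a rule has no transition.

\section{The Gossip Problem}\label{sec:gossip}

For $p\in P$ and $e\in E$, let $\latest_p(e)=\max\{x\in E_p\mid x<e\}$. Outputs are modeled by a second label from the set $\Xi$ of functions $P\to\Sigma\cup\{\bot\}$. An MSC over $\Sigma\times\Xi$ is written $(M,\xi)$, where $M$ is an MSC over $\Sigma$ and $\xi\colon E\to\Xi$. Our goal is a CFM $\Agossip$ with the following property:
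\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering\itshape
$\Agossip$ accepts $(M,\xi)$ iff $\xi(e)(p)=\lambda(\latest_p(e))$ for all $e\in E$ and $p\in P$.}}
\end{center}

We treat each process $p$ separately, so fix $p$ until Section~\ref{sec:final}. Let
\[
t(e)=\max\{x\in E_p\mid x\le e\}.
\]
Thus $t(e)=\latest_p(e)$ for $e\notin E_p$, and $t(x)=x$ for $x\in E_p$. The map $t$ is monotone with respect to $\le$, and this essentially determines it.

\begin{lemma}\label{lem:char}
Let $h\colon E\to E_p\cup\{\bot\}$ be non-decreasing along every process, with $h(e)\le e$ for all $e\in E$ and $h(x)=x$ for all $x\in E_p$. Then $h=t$ iff $h(s)\le h(f)$ for all messages $s\lhd f$ with $f\notin E_p$.
\end{lemma}

\begin{proof}
The condition is necessary because $t$ is monotone. Conversely, assume that it holds. A message $s\lhd f$ with $f\in E_p$ satisfies $h(s)\le s<f=h(f)$, so $h$ is monotone with respect to $\le$. From $h(e)\le e$ we get $h(e)\le t(e)$. If $t(e)\neq\bot$, then also $t(e)=h(t(e))\le h(e)$.
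\end{proof}

Section~\ref{sec:packets} produces a candidate $h$, and Section~\ref{sec:windows} tests the condition on messages.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[semithick,>=stealth,xscale=1.25,
  ev/.style={circle,fill,inner sep=0,minimum size=4pt}]
\fill[gray!25] (0.25,1.82) rectangle (4.75,2.18);
\fill[gray!25] (7.25,1.82) rectangle (7.75,2.18);
\foreach \y/\nm in {2/p,1/r,0/q}{
  \draw[->] (0,\y) -- (9.4,\y);
  \node at (-0.3,\y) {$\nm$};}
\foreach \i/\x in {1/0.5,2/2.5,3/4.5,4/7.5}{
  \node[ev] (e\i) at (\x,2) {};
  \node at (\x,2.42) {$e_{\i}$};}
\foreach \i/\x in {1/0.5,2/1.5,3/2.5,4/3.5,5/7.5,6/8.5}{
  \node[ev] (g\i) at (\x,1) {};}
\foreach \i/\x in {1/4.5,2/5.5,3/6.5,4/8.5}{
  \node[ev] (f\i) at (\x,0) {};
  \node at (\x,-0.35) {$f_{\i}$};}
\foreach \u/\v in {e1/g1,e2/g3,e3/f1,e4/g5,g2/f2,g4/f3,g6/f4}{
  \draw[->] (\u) -- (\v);}
\node at (4.5,-0.8) {\small\close};
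\node at (5.5,-0.85) {\small\open};
\node at (8.5,-0.82) {\small\close, \open};
\end{tikzpicture}
\caption{An MSC. The shaded windows and the flags are explained in Example~\ref{ex:windows}.}
\label{fig:msc}
\end{figure}

\begin{example}
In Figure~\ref{fig:msc}, we have $t(f_1)=t(f_2)=t(f_3)=e_3$ and $t(f_4)=e_4$. The first two messages from $r$ to $q$ are outdated when they arrive, whereas the third one brings news.
\end{example}

\section{Delivering Packets}\label{sec:packets}

Let $q\neq p$. A \emph{route} to $q$ is a sequence of pairwise distinct processes that starts with $p$ and ends with $q$. A \emph{packet} for $q$ holds a label, its own route, a freely chosen \emph{announced} route to $q$, and a bit that says whether it is the first packet for $q$. The CFM $\D_p$ applies the following rules, independently for each $q\neq p$.
\begin{description}
\item[(P1)] At a send event, $p$ may \emph{dispatch} one packet for $q$ by attaching it to the message. The packet holds the label of this event, and the receiver of the message must come second on its route. Except for the first packet, the route must be the one announced in the previous packet for $q$.
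\item[(P2)] A process other than $q$ that receives a packet for $q$ must store it, and has room for only one such packet. It may hand the packet on with any message that it sends to the next process on the route, which frees the room.
\item[(P3)] A packet for $q$ is \emph{delivered} when $q$ receives it. The first packet delivered must be marked as first. Each later one must have the route announced in the packet delivered just before it.
\end{description}
For uniformity, we also say that every event of $p$ dispatches a packet for $p$ itself, which is delivered at that same event.

Consider a run of $\D_p$. For $q\in P$ and $e\in E_q$, let $h(e)$ be the event that dispatched the last packet delivered to $q$ by $e$, or $\bot$ if there is none. Then $h(x)=x$ for $x\in E_p$. Moreover, $h(e)\le e$, since packets move along edges of the MSC.

\begin{lemma}\label{lem:order}
In every run of $\D_p$, the packets for a process $q$ are delivered in the order of their dispatch, and none is skipped. Hence $h$ is non-decreasing along $q$, and a packet for $q$ dispatched at $x$ has been delivered by $e\in E_q$ iff $x\le h(e)$.
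\end{lemma}

\begin{proof}
The case $q=p$ is trivial. Otherwise, a packet for $q$ cannot overtake an earlier one with the same route: the channels are FIFO, and by (P2) an intermediate process hands on the earlier packet before it receives the later one.

Number the packets for $q$ in the order of dispatch. By (P3), the first delivery is that of packet $1$. Suppose that the first $k$ deliveries are those of packets $1,\dots,k$, and that the next is that of packet $j>k$. By (P1) and (P3), packets $j$ and $k+1$ have the same route. As $j$ cannot overtake $k+1$, we get $j=k+1$.
\end{proof}

\begin{lemma}\label{lem:exists}
On every MSC, $\D_p$ has a run in which $h=t$.
\end{lemma}

\begin{proof}
Fix $q\neq p$. For each value $x\neq\bot$ that $t$ takes on $E_q$, let $f_x$ be the first event of $q$ with $t(f_x)=x$. Choose a path from $x$ to $f_x$ in $(E,{\to}\cup{\lhd})$ with as few message edges as possible. It never returns to a process that it has left, since the detour could be replaced by process edges. So it defines a route to $q$.

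As $t$ is monotone and $t(x)=t(f_x)=x$, \emph{every event on this path has $t$-value $x$}. Therefore the path meets $p$ only in $x$ and $q$ only in $f_x$, and the paths for different values $x$ are disjoint.

Send one packet along each of these paths, and let it announce the route of the next one, if any. Then (P1) holds, and (P2) holds by disjointness. The events $f_x$ occur in increasing order of $x$, so (P3) holds as well. By the choice of the $f_x$, we have $h=t$ on $E_q$.
\end{proof}

\section{Constructing the Gossip CFM}\label{sec:cfm}

By Lemma~\ref{lem:order}, the map $h$ of any run of $\D_p$ meets the hypotheses of Lemma~\ref{lem:char}. We now test, one channel at a time, whether it is non-decreasing along messages.

\subsection{Checking a Channel}\label{sec:windows}

Fix a channel $(r,q)$ with $q\neq p$, where $r=p$ is allowed. We add two flags, \open\ and \close, which are reserved for this channel. A flag put on a packet is read only when the packet is delivered.
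\begin{description}
\item[(W1)] Process $p$ remembers whether a \emph{window} is open; initially none is. If it dispatches a packet for $r$ while no window is open, it must open one, and puts \open\ on that packet. If it dispatches a packet for $q$ while a window is open (possibly opened at the same event), it may close the window, and then puts \close\ on that packet.
\item[(W2)] Process $r$ stores each \open\ flag delivered to it, and has room for only one. It must hand the flag on with the first message that it sends to $q$ at or after the delivery.
\item[(W3)] At $q$, the \close\ flags that are delivered and the \open\ flags handed on by $r$ must alternate, starting with \close. If one event brings both, \close\ counts first.
\end{description}

\begin{example}\label{ex:windows}
In Figure~\ref{fig:msc}, the run of Lemma~\ref{lem:exists} dispatches packets for $r$ at $e_1,e_2,e_4$, and packets for $q$ at $e_3$ (route $pq$) and $e_4$ (route $prq$). With the windows $[e_1,e_3]$ and $[e_4,e_4]$, the flags reach $q$ as shown. Had $p$ omitted the packet for $q$ at $e_4$, it could not have closed the second window, and (W3) would fail at $f_4$.
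\end{example}

\begin{lemma}\label{lem:windows}
A run of $\D_p$ can be extended so as to obey \textup{(W1)--(W3)} iff $h(s)\le h(f)$ for all messages $s\lhd f$ on the channel $(r,q)$.
\end{lemma}

\begin{proof}
Let $a_k$ and $b_k$ be the events at which the $k$-th window is opened and closed, with $b_k=\top$ if it stays open. Under (W1), we have $a_1\le b_1<a_2\le b_2<\cdots$, and every packet for $r$ is dispatched within some window $[a_k,b_k]$. Lemma~\ref{lem:order} gives, for $s\in E_r$ and $f\in E_q$:
\begin{align}
\text{at least $k$ \open\ flags have been delivered to $r$ by $s$} &\iff a_k\le h(s),\label{eq:open}\\
\text{at least $k$ \close\ flags have been delivered to $q$ by $f$} &\iff b_k\le h(f).\label{eq:close}
\end{align}

Assume that the rules are obeyed, and let $s\lhd f$ be a message on $(r,q)$ with $h(s)\neq\bot$. The event $h(s)$ dispatches a packet for $r$, so $a_k\le h(s)\le b_k$ for some $k$. By \eqref{eq:open} and (W2), $r$ has handed on at least $k$ \open\ flags by $s$. By FIFO, they have reached $q$ by $f$. By (W3), so have at least $k$ \close\ flags. Now \eqref{eq:close} yields $h(s)\le b_k\le h(f)$.

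Conversely, assume the inequalities. We only have to say when $p$ closes its windows. Once $a_k$ is determined, let $s_k\lhd f_k$ be the first message on $(r,q)$ with $a_k\le h(s_k)$. If there is none, the window stays open; its flag never leaves $r$, and no further flag is created. Otherwise, $p$ closes the window at
\[
b_k=h(f_k).
\]
This is allowed by (W1), because $h(f_k)\ge h(s_k)\ge a_k$ and $h(f_k)$ dispatches a packet for $q$.

By \eqref{eq:open}, the $k$-th \open\ flag leaves $r$ at $s_k$. The next one can be delivered only after $s_k$, as $h(s_k)\le b_k<a_{k+1}$. So (W2) is obeyed, and the $k$-th \open\ flag reaches $q$ at $f_k$. By \eqref{eq:close}, the $k$-th \close\ flag has been delivered by $f_k$. The next one can be delivered only after $f_k$, as $h(f_k)=b_k<b_{k+1}$. So (W3) is obeyed, too.
\end{proof}

\subsection{The Gossip CFM}\label{sec:final}

\begin{theorem}\label{thm:main}
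There is a CFM $\Agossip$ over $P$ and $\Sigma\times\Xi$, with $(|\Sigma|+1)^{n^2}\cdot2^{\Oh(n^3\log n)}$ states and messages, that accepts $(M,\xi)$ iff $\xi(e)(p)=\lambda(\latest_p(e))$ for all $e\in E$ and $p\in P$.
\end{theorem}

For $|\Sigma|\ge2$, this number is $|\Sigma|^{\Oh(n^3\log n)}$, which implies the bound $|\Sigma|^{2^{\Oh(n\log n)}}$ of \cite{BFG-gossip}.

\begin{proof}
Let $\B_p$ be $\D_p$ together with one copy of (W1)--(W3) for each channel $(r,q)$ with $q\neq p$. These copies affect neither one another nor the movement of packets. By Lemmas~\ref{lem:char} and~\ref{lem:windows}, a run of $\D_p$ therefore extends to a run of $\B_p$ iff $h=t$. So $h=t$ in every run of $\B_p$, and by Lemma~\ref{lem:exists} there is such a run on every MSC.

The CFM $\Agossip$ runs the machines $\B_p$, for all $p\in P$, independently on the $\Sigma$-labels. At an event $e\in E_q$, it requires in addition that
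\begin{itemize}
\item for $p\neq q$, $\xi(e)(p)$ is the label in the last packet of $\B_p$ delivered to $q$ by $e$, and
\item $\xi(e)(q)$ is the label of the preceding event of $q$,
\end{itemize}
with $\bot$ if there is no such packet or event. The first value is $\lambda(h(e))=\lambda(t(e))=\lambda(\latest_p(e))$, and the second is $\lambda(\latest_q(e))$. Thus $\Agossip$ has the required language.

It remains to count. There are at most $n^n$ routes, and a packet has at most $2n$ flags, one for each channel into or out of its destination. So, for given $p\neq q$, there are at most $N=|\Sigma|\,n^{2n}\,2^{2n+1}$ possible packets. A process remembers at most one of them: $p$ the last one dispatched, $q$ the last one delivered, and any other process the one it stores. Each of the at most $n^3$ copies of (W1)--(W3) uses at most two bits on any process. With the label of the preceding event, this gives at most
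\[
(N+1)^{n(n-1)}\cdot 4^{n^3}\cdot(|\Sigma|+1)\;\le\;(|\Sigma|+1)^{n^2}\cdot2^{\Oh(n^3\log n)}
\]
states. A message carries at most one packet for each pair $p\neq q$ and one further flag for each $p$, so the same bound applies to $\Msg$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Finite-state gossiping over unbounded FIFO channels comes down to two tasks: delivering packets in order, and checking with alternating flags that no message is ahead of them. The protocol has a polynomial number of bits per state and needs no acceptance condition. Since $h=t$ in every run, it also tells a receiver directly whether a message brings news about $p$: this happens exactly when the message delivers a packet dispatched by $p$.

We have not revisited the impossibility of deterministic gossiping, or the translation of temporal logic in \cite{BFG-gossip}, which compares more general path expressions. It would be interesting to know whether packets and windows also simplify that translation, and how far the exponent $n^3\log n$ can be lowered.

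\begin{thebibliography}{10}

\bibitem{BFG-gossip}
B.~Bollig, M.~Fortin, and P.~Gastin.
Gossiping in message-passing systems.
arXiv:1802.08641, 2018.

\bibitem{BFG-stacs}
B.~Bollig, M.~Fortin, and P.~Gastin.
Communicating finite-state machines and two-variable logic.
In \emph{STACS 2018}. arXiv:1709.09991.

\bibitem{BFG-concur}
B.~Bollig, M.~Fortin, and P.~Gastin.
It is easy to be wise after the event: Communicating finite-state machines capture first-order logic with ``happened before''.
In \emph{CONCUR 2018}, LIPIcs 118, article 7. arXiv:1804.10076.

\bibitem{BFG-jcss}
B.~Bollig, M.~Fortin, and P.~Gastin.
Communicating finite-state machines, first-order logic, and star-free propositional dynamic logic.
\emph{Journal of Computer and System Sciences}, 115:22--53, 2021.

\bibitem{Fidge88}
C.~J. Fidge.
Timestamps in message-passing systems that preserve the partial ordering.
In \emph{11th Australian Computer Science Conference}, pages 56--66, 1988.

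\bibitem{HVP99}
A.~Hari, G.~Varghese, and G.~Parulkar.
An architecture for packet-striping protocols.
\emph{ACM Transactions on Computer Systems}, 17(4):249--287, 1999.

\bibitem{Lamport78}
L.~Lamport.
Time, clocks, and the ordering of events in a distributed system.
\emph{Communications of the ACM}, 21(7):558--565, 1978.

\bibitem{Mattern89}
F.~Mattern.
Virtual time and global states of distributed systems.
In \emph{Parallel and Distributed Algorithms}, pages 215--226. North-Holland, 1989.

\bibitem{MKS03}
M.~Mukund, K.~Narayan Kumar, and M.~Sohoni.
Bounded time-stamping in message-passing systems.
\emph{Theoretical Computer Science}, 290(1):221--239, 2003.

\bibitem{MS97}
M.~Mukund and M.~Sohoni.
Keeping track of the latest gossip in a distributed system.
\emph{Distributed Computing}, 10:137--148, 1997.

\end{thebibliography}
\end{document}
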